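\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fh}{{\mathfrak h}}
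\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bHH}{{\mathbf{HH}}}
\newcommand{\bHC}{{\mathbf{HC}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{Riemann-Roch for Equivariant $K$-theory of Singular Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna proved that for a linear algebraic group $G$ acting on a smooth
variety $X$, the Chern character identifies
$K^G_i(X)\otimes_{R(G)}\wh{R(G)}$ with
$CH^*_G(X,i)\otimes_{S(G)}\wh{S(G)}$, rationally. We remove the smoothness
hypothesis. The left side remains the $K$-theory of vector bundles, and the
higher Chow groups become motivic cohomology groups in the sense of
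Elmanto-Morrow and Bouis. There is no condition on the singularities, the
stabilizers or the characteristic, and for $G=GL_n$ no base field is needed.
In particular, the isomorphism holds in cases where the Atiyah-Segal
completion theorem is false.
\end{abstract}

\maketitle

\section{Introduction}
All schemes in this paper are quasi-compact and separated, but they need not
be reduced or Noetherian. An action of an affine group scheme $G$ on a scheme
$X$ is {\sl linear} when some ample line bundle on $X$ carries a
$G$-linearization. We write $\sV_G$ for the category of schemes with such an
action. For $X\in\sV_G$ and $i\in\Z$, let $K^G_i(X)$ be the $i$th
non-connective $K$-group of perfect complexes on the stack $[X/G]$. For
$i\ge0$, this is the $K$-group of equivariant vector bundles. Every $K$-group,
Chow group and representation ring is tensored with $\Q$.

Let $G$ be a linear algebraic group over a field $k$. Denote by $R(G)$ its
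representation ring and by $S(G)$ the Chow ring of $BG$. Their augmentation
ideals are $I_G$ and $J_G$, and a hat denotes completion at these ideals.
Edidin and Graham \cite{EG} identified the completed Grothendieck group of
equivariant coherent sheaves with the product of the equivariant Chow groups.
For higher $K$-theory, Krishna obtained the following equivariant form of the
Riemann-Roch theorem of Bloch \cite{Bloch}, in which only the coefficient
rings are completed.

\begin{thm}[{Krishna, \cite[Theorem~1.2]{Krishna}}]\label{thm:Krishna}
Let $X\in\sV_G$ be a smooth quasi-projective variety over $k$. For $i\ge0$,
the Chern character induces an isomorphism
\[
K^G_i(X)\otimes_{R(G)}\wh{R(G)}\xrightarrow{\cong}
CH^*_G(X,i)\otimes_{S(G)}\wh{S(G)}.
\]
These groups inject into $\wh{K^G_i(X)}$ and $\wh{CH^*_G(X,i)}$, which are
also isomorphic.
\end{thm}

Later work on singular schemes has mostly concerned coherent sheaves, whose
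$K$-theory is still homotopy invariant. Carlsson-Joshua \cite{CJ} and
Krishna-Nath \cite{KN} proved derived completion theorems for that theory,
and Khan-Ravi \cite{KR} proved Riemann-Roch for its Borel version. The paper
\cite{KN} also treats homotopy $K$-theory for toric varieties, and for actions
in characteristic zero with {\sl nice} stabilizers (extensions of finite
groups by tori).

For the $K$-theory of vector bundles on singular schemes, the best result
known to us is due to Elmanto, Kubrak and Sosnilo \cite{EKS}. They consider a
reductive group in characteristic zero acting with nice stabilizers on a
space of finite type. They show that the derived $I_G$-completion of the
spectrum $K([X/G])$ is its completion for the motivic filtration. They also
show that this fails for the stack
$B\G_a\times\Spec\Q[\epsilon]/(\epsilon^2)$. So the completion theorem does
not extend to all singular schemes. We prove that Theorem~\ref{thm:Krishna}
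does.

To state the result, let $\Q(j)$ be the rational motivic complexes of
Elmanto-Morrow \cite{EM} and Bouis \cite{Bouis}. We extend them to stacks by
taking the limit over all affine schemes mapping to the stack, as in
\cite{EKS}, and put
\[
H^j_G(X,i)=H^{2j-i}([X/G],\Q(j)),\qquad
H^*_G(X,i)=\bigoplus_{j\ge0}H^j_G(X,i).
\]
If $X$ is a smooth variety, then $H^j_G(X,i)=CH^j_G(X,i)$. In general there
is a Chern character $ch:K^G_i(X)\to\prod_jH^j_G(X,i)$, which commutes with
pull-backs and products. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a linear algebraic group over a field $k$, and let $X$ be any
$k$-scheme in $\sV_G$. For every $i\in\Z$, the Chern character induces a
commutative diagram
\[
\xymatrix{
K^G_i(X)\otimes_{R(G)}\wh{R(G)}\ar[r]^-{\cong}\ar[d]&
H^*_G(X,i)\otimes_{S(G)}\wh{S(G)}\ar[d]\\
\wh{K^G_i(X)}\ar[r]^-{\cong}&\wh{H^*_G(X,i)}}
\]
with bijective horizontal arrows and injective vertical arrows. All the maps
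are compatible with pull-backs and products.
\end{thm}

We deduce this from a statement which involves no field at all.

\begin{thm}\label{thm:Z}
The conclusion of Theorem~\ref{thm:main} holds for the group scheme $G=GL_n$
over $\Z$ and every $X\in\sV_G$.
\end{thm}

By the theorem of Totaro and Gross \cite{Gross}, this covers every
quasi-compact and quasi-separated algebraic stack which has affine stabilizers
and the resolution property.

\begin{cor}\label{cor:main}
Let $G$ and $X$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:Z}.\\
$(i)$ An element of $K^G_i(X)$ has zero Chern character exactly when some
virtual representation of non-zero rank annihilates it.\\
$(ii)$ If $G$ is unipotent, then $ch$ maps $K^G_i(X)$ isomorphically onto the
direct sum $H^*_G(X,i)$.\\
$(iii)$ The map $\wh{K^G_i(X)}\to\prod_jH^j_G(X,i)$ is injective. It is
bijective if and only if the $S(G)$-module $H^*_G(X,i)$ is generated in
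bounded degrees.
\end{cor}

Part $(ii)$ explains the counterexample of \cite{EKS}: there, $K$-theory is
the sum of infinitely many non-zero motivic cohomology groups, and so it
differs from their product (Example~\ref{exm:Ga}). The theorem of \cite{EKS}
is an integral statement about spectra and allows derived algebraic spaces,
so it is not contained in ours. We keep the linearity assumption of
\cite{Krishna} and make no claim about actions which are not linear.
Theorem~\ref{thm:Krishna} is not used in our proof.

The paper is organized as follows. Section~2 recalls motivic cohomology. The
main difficulty is that $ch$ takes values in a product, and the property of
landing in $H^*_G(X,i)\otimes_{S(G)}\wh{S(G)}$ does not formally pass through
exact sequences. We show in Section~3 that it does so in the presence of an
Adams operation. Section~4 reduces the problem to a Borel subgroup acting on
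an affine scheme. In Section~5, we show that the difference between a Borel
subgroup and its maximal torus is seen only in characteristic zero. We
construct the Adams operation in Section~6, and use it in Section~7 to treat
tori. Sections~8 and~9 provide the two remaining ingredients in
characteristic zero: the analogue of the theorem for cyclic homology, and a
descent theorem for blow-ups. The last section completes the proofs.

\section{Equivariant Motivic Cohomology}
Categories of complexes and of spectra are $\infty$-categories, and limits
and tensor products in them are derived. A presheaf is {\sl finitary} if it
commutes with filtered colimits of rings. Hochschild and cyclic homology are
taken relative to $\Q$. On $\Q$-schemes we put
$L\Omega^j=R\Gamma(-,\wedge^j{\mathbb L}_{-/\Q})$, and we write
$\wh{L\Omega}$ for Hodge-completed derived de Rham cohomology. We have the
natural Hodge decompositions
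\begin{equation}\label{eqn:Hodge}
\begin{aligned}
HH&=\prod_{j\ge0}L\Omega^j[j],& HC&=\prod_{j\ge0}L\Omega^{\le j}[2j],\\
HC^-&=\prod_{j\in\Z}\wh{L\Omega}{}^{\ge j}[2j],&
HP&=\prod_{j\in\Z}\wh{L\Omega}[2j].
\end{aligned}
\end{equation}
They respect products and the usual maps between these theories
({\sl cf.} \cite{Loday}, \cite[\S4]{EM}). We use the following known
properties of motivic cohomology.

\begin{thm}[\cite{EM}, \cite{Bouis}, \cite{Bouis2}, \cite{BEM}]\label{thm:mot}
The complexes $\Q(j)$ are finitary Nisnevich sheaves on schemes, vanish for
$j<0$, and satisfy the following.\\
$(i)$ There is a natural multiplicative equivalence
$ch:K(Y)_\Q\simeq\bigoplus_j\Q(j)(Y)[2j]$.\\
$(ii)$ There are first Chern classes with $ch(L)=e^{c_1(L)}$, and the
projective bundle formula holds.\\
$(iii)$ On smooth varieties over a field, one recovers Bloch's higher Chow
groups and the classical Chern character.\\
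$(iv)$ There is a natural fiber sequence
$\Q(j)(Y)\to\Q(j)^{cdh}(Y)\to C_j(Y_\Q)$. Here $\Q(j)^{cdh}[2j]$ is a summand
of rational homotopy $K$-theory, hence finitary and $\A^1$-invariant, and
$C_j$ is the fiber of $L\Omega^{<j}\to R\Gamma_{cdh}(-,\Omega^{<j}_{-/\Q})$.\\
$(v)$ On $\Q$-schemes, the trace $K_\Q\to HC^-$ respects the decompositions
$(i)$ and \eqref{eqn:Hodge}. Both $\wh{L\Omega}$ and the fiber of
$\Q(j)\to\wh{L\Omega}{}^{\ge j}$ are cdh sheaves.
\end{thm}

Let $T_n\subset B_n\subset GL_n$ be the group schemes over $\Z$ of diagonal,
upper triangular and all invertible matrices. We call these groups
{\sl standard}, and often write $T$ and $B$ for the first two. For $G=T$ or
$B$, we have $R(G)=\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$ and
$S(G)=\Q[x_1,\dots,x_n]$. For $GL_n$ one takes the symmetric elements. The
Chern character $t_a\mapsto e^{x_a}$ identifies $\wh{R(G)}$ with $\wh{S(G)}$.
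We fix a central series
\begin{equation}\label{eqn:series}
1=U_0\subset U_1\subset\cdots\subset U_m
\end{equation}
of the unipotent radical of $B$, where each $U_a$ is normal in $B$ and is
obtained from $U_{a-1}$ by adding one root subgroup. We write $\fu_a$ for the
Lie algebra of $U_a$ over $\Q$, and $\fu=\fu_m$.

For a Zariski sheaf $F$ and a stack $\sX$, let $F(\sX)$ be the limit of
$F(Y)$ over all affine schemes $Y\to\sX$. Torsors under a standard group are
Zariski locally trivial, so in that case
$F([X/G])=\Tot F(G^\bullet\times X)$. The $j$th component of the equivariant
Chern character is the composite
\[
ch_j:K(\sX)\to\lim_{Y\to\sX}K(Y)_\Q\to\Q(j)(\sX)[2j].
\]
The projective bundle formula passes to stacks by taking limits.

Suppose that $X$ is a smooth variety over a field. Let $U$ be an open subset
of a representation of $G$ on which the action is free, with complement of
codimension greater than $j$. Then the map from the mixed quotient
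$(X\times U)/G$ to $[X/G]$ induces an equivalence on $\Q(j)$. Indeed, we may
present $[X/G]$ as a quotient by $GL_n$ and check this over each term of the
\v Cech nerve, where it follows from homotopy invariance and localization for
higher Chow groups. Hence $H^j_G(X,i)=CH^j_G(X,i)$, and $ch$ is the map
considered in \cite{Krishna}.

Let $G=T$ or $B$ act on a $\Q$-algebra $A$, and let $\mathfrak g$ be its Lie
algebra. Exterior powers of the cotangent complex satisfy smooth descent
\cite[\S6]{BN}. So $L\Omega^j([\Spec A/G])$ has a natural finite filtration
with quotients
\begin{equation}\label{eqn:cot}
R\Gamma\bigl(G,\wedge^a{\mathbb L}_{A/\Q}\otimes
\Sym^{j-a}\mathfrak g^*\bigr)[a-j],\qquad 0\le a\le j.
\end{equation}
The functor $R\Gamma(B,-)$ is given by the finite Lie algebra complex
$C^*(\fu,-)^T$. Therefore $L\Omega^j([\Spec A/G])$ commutes with filtered
colimits and with simplicial resolutions of $A$.

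\begin{lem}\label{lem:D}
For $X\in\sV_B$, let $D_j(X)$ be the fiber of the map
$\Q(j)([X/B])\to\Q(j)([X/T])$. Then $D_j(X)\simeq D_j(X_\Q)$, and this
vanishes if $X$ is smooth over $\Q$. The functor $A\mapsto D_j(\Spec A)$
commutes with filtered colimits of $\Q$-algebras with $B$-action.
\end{lem}
\begin{proof}
The map $[X/T]\to[X/B]$ is Zariski locally a product with the affine space
$B/T$. It therefore induces an equivalence on $\Q(j)^{cdh}$, and also on
$\Q(j)$ in the smooth case. By Theorem~\ref{thm:mot}$(iv)$, $D_j(X)[1]$ is
the fiber of $C_j([X_\Q/B])\to C_j([X_\Q/T])$. This gives the first
assertion. For the last one, we have just dealt with $L\Omega^{<j}$. The
presheaf $R\Gamma_{cdh}(-,\Omega^{<j})$ is finitary by
Theorem~\ref{thm:mot}$(iv)$ and has no negative cohomology, and totalizations
of such complexes commute with filtered colimits.
\end{proof}

\section{Completions And Weights}
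Let $G$ be standard, and put $R=R(G)$ and $S=S(G)$. Following
\cite[\S4]{Krishna}, we attach to a graded $S$-module $N$ the modules
\[
\wt N=N\otimes_S\wh S\qquad\text{and}\qquad\ov N=\prod_jN^j .
\]
Both functors are exact and faithful, and they agree on finitely generated
modules. Passing to the colimit over finitely generated submodules, we obtain
\begin{equation}\label{eqn:weak}
\wt N=\{(y_j)\in\ov N: \text{the $y_j$ lie in a finitely generated
submodule of }N\}.
\end{equation}
This holds equally for any finitely generated connected graded $\Q$-algebra
$S$. For an $R$-module $M$, we put $\wt M=M\otimes_R\wh R$.

Let $\psi$ act on $\wh S$ and on $\ov N$ as multiplication by $2^j$ in degree
$j$. A {\sl $\psi$-module} is an $\wh S$-module $M$ with an additive operator
$\psi$ such that $\psi(sy)=\psi(s)\psi(y)$. Put
$M^{(j)}=\ker(\psi-2^j)$. We call $M$ {\sl weighted} if it is generated by the
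$M^{(j)}$, $j\in\Z$. Its {\sl weights} are then the $j$ with $M^{(j)}\ne0$.

\begin{lem}\label{lem:weighted}
If $M$ is weighted and $N=\bigoplus_jM^{(j)}$, then $\wt N\cong M$. Submodules
of $M$ stable under $\psi$, and the corresponding quotients, are weighted.
The functor $M\mapsto M^{(j)}$ is exact on weighted modules.
\end{lem}
\begin{proof}
Let $F$ be a graded $S$-module, $P\subset\wt F$ a $\psi$-stable submodule and
$y\in P$. Choose a finitely generated graded $F'\subset F$ with
$y\in\ov{F'}$. By Lagrange interpolation, each component $y_j$ is a limit in
$\ov{F'}$ of elements $f(\psi)y$, with $f$ a rational polynomial. Submodules
of a finite $\wh S$-module are closed, so $y_j\in P$. It follows that
$P=\wt{P\cap F}$.

A weighted module is a quotient of $\wt F$ for a free graded module $F$. So
it has the form $\wt N$, and then $\wt N^{(j)}=N^j$. The remaining assertions
follow from the first paragraph and the fact that $N\mapsto\wt N$ is exact
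and faithful.
\end{proof}

\begin{defn}
A {\sl triple} $(M,N,c)$ consists of an $\wh S$-module $M$, a non-negatively
graded $S$-module $N$, and an $\wh S$-linear map $c:M\to\ov N$. It is
{\sl good} if $c$ is injective with image $\wt N$. It is a {\sl $\psi$-triple}
if $M$ is a $\psi$-module and $c\psi=\psi c$.
\end{defn}

Goodness does not refer to $\psi$. Kernels, cokernels, retracts and filtered
colimits of good triples are good. The operator $\psi$ is needed for
extensions.

\begin{lem}\label{lem:five}
In an exact sequence of five $\psi$-triples, the middle term is good if the
other four are.
\end{lem}
\begin{proof}
It suffices to treat an extension $(M,N,c)$ with good subobject $(M',N',c')$
and good quotient $(M'',N'',c'')$. By the five lemma, we only have to show
that $c(M)\subset\wt N$. As $M''=\wt{N''}$, the module $M$ is generated by
$M'$ and by lifts $y$ of homogeneous elements of $N''$. If such an element
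has degree $j$, then $(\psi-2^j)y\in M'$. By \eqref{eqn:weak}, the elements
$(2^l-2^j)c(y)_l$, $l\ge0$, lie in a finitely generated submodule of $N$.
After adding the generator $c(y)_j$, this submodule contains every $c(y)_l$.
Thus $c(y)\in\wt N$.
\end{proof}

For a cubical diagram $Q$ in $\sV_G$, we define $K^G_i(Q)$ and $H^*_G(Q,i)$
by taking total homotopy fibers. A scheme is a cube of dimension zero. We get
triples
\[
\bK_i(Q)=\bigl(\wt{K^G_i(Q)},\ H^*_G(Q,i),\ ch\bigr),
\]
and we say that $Q$ is {\sl good} if these are good for all $i\in\Z$. Our aim
is to prove that every $X\in\sV_G$ is good.

\section{Reduction To Affine Schemes}
\begin{lem}\label{lem:change}
Let $G\subset G'$ be a closed embedding of standard groups. Then
$R(G)\otimes_{R(G')}\wh{R(G')}=\wh{R(G)}$, and similarly for $S(G)$. Hence
the goodness of a stack over $BG$ can be tested with either group.
\end{lem}
\begin{proof}
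Restriction to maximal tori shows that $R(G)$ and $S(G)$ are finite over
$R(G')$ and $S(G')$. In each case, the augmentation ideal is the only prime
over the augmentation ideal. For $S(G)$ this follows from the grading. For
$R(G)$ it holds because an element of a torus whose eigenvalues in a faithful
representation all equal $1$ is the identity.
\end{proof}

\begin{lem}\label{lem:pb}
Let $W$ be an equivariant vector bundle of rank $r>0$ on $X\in\sV_G$. If
$\P(W)$ is good, so is $X$.
\end{lem}
\begin{proof}
Write $\bK_i(X)=(M,N,c)$ and $\bK_i(\P(W))=(M',N',c')$. Put $\xi=[\sO(1)]-1$
and $h=c_1(\sO(1))$. Then $M'=\bigoplus_{a<r}M\xi^a$ and
$N'=\bigoplus_{a<r}Nh^a$. The matrix expressing the $ch(\xi)^a$ in terms of
the $h^a$ has entries in $\prod_jH^j_G(X,0)$. It is unitriangular modulo
elements of positive degree, hence invertible. So
$\ov{N'}=\bigoplus_{a<r}\ov N\,ch(\xi)^a$, and in these decompositions $c'$ is
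a sum of copies of $c$. Thus $c$ is injective and
$c(M)=c'(M')\cap\ov N=\wt{N'}\cap\ov N=\wt N$.
\end{proof}

Let $G\subset GL_n$ be standard, or a linear algebraic group over a field.
For $X\in\sV_G$, the induced scheme $GL_n\times^GX$ lies in $\sV_{GL_n}$.
Indeed, a linearized ample bundle on $X$ descends to one which is ample
relative to $GL_n/G$, and this quotient has a linearized ample bundle.

\begin{prop}\label{prop:affine}
Let $G$ be standard and $X\in\sV_G$. There are a closed embedding
$G\subset GL_N$, an affine $B_N$-scheme $Y$, and a morphism
$[Y/B_N]\to[X/G]$ over $BGL_N$ which is a composite of projective bundles.
In particular, $X$ is good if $Y$ is good.
\end{prop}
\begin{proof}
By the preceding remark, we may assume that $G=GL_n$. Choose finitely many
sections of a linearized ample bundle whose non-vanishing loci are affine and
cover $X$. They lie in the image of a representation which is finite and free
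over $\Z$ \cite{Serre}. This gives an equivariant map $f$ from $X$ to a
projective space over $\Z$. The largest open subset $P$ over which $f$ is
affine is invariant and contains $f(X)$. After blowing up its reduced
complement, $P$ becomes the complement of a Cartier divisor in a projective
scheme with linear action. Embed the latter in $\P(V)$, for a faithful
representation $V$ of rank $N$. We obtain an affine equivariant map
$X\to\P(V)$.

The quotient $GL_N/G$ is affine because $G$ is reductive \cite{Alper}. So the
composite
\[
X'=GL_N\times^GX\to GL_N\times^G\P(V)\cong GL_N/G\times\P(V)\to\P(V)
\]
is affine. The flag scheme $GL_N/B_N$ is a tower of projective bundles over
$\P(V)$. Its pull-back $X''$ to $X'$ is affine over $GL_N/B_N$, and hence
$X''=GL_N\times^{B_N}Y$ with $Y$ affine. The last assertion follows from
Lemmas~\ref{lem:change} and~\ref{lem:pb}.
\end{proof}

\section{Reduction To Characteristic Zero}
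For singular $X$, the affine bundle $[X/T]\to[X/B]$ need not induce an
isomorphism on $K$-theory. We show here that its failure to do so depends
only on $X_\Q$. For the projection $\A^1_Y\to Y$ of an affine scheme, this is
a theorem of Weibel \cite{Weibel}. His proof uses the grading of the
polynomial ring, which is not available in our situation.

We recall two facts ({\sl cf.} \cite{HR}). First, the cohomology of any of our
stacks commutes with filtered colimits of uniformly bounded complexes.
Second, the stacks $[X/T]$ and $[X_\Q/B]$ have finite cohomological dimension.
Their derived categories are compactly generated by the twists by characters
of the powers of a linearized ample bundle, and the compact objects are the
perfect complexes. The $K$-theory of these two kinds of stacks satisfies
Zariski descent.

\begin{prop}\label{prop:arith}
For $X\in\sV_B$, let $Q$ be the square with corners $[X_\Q/T]$, $[X_\Q/B]$,
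$[X/T]$ and $[X/B]$. Then $\bK_i(Q)=0$ for all $i$.
\end{prop}
\begin{proof}
We regard $Q$ as a square in $\sV_B$ by writing $[X/T]=[(X\times B/T)/B]$.
Its motivic cohomology vanishes by Lemma~\ref{lem:D}.

For $G=B$ or $T$, the facts above show that $\Perf([X_\Q/G])$ is, up to
idempotent completion, the quotient of $\Perf([X/G])$ by the objects killed by
a non-zero integer. The latter category is the sum of its $p$-primary parts.
Fix a prime $p$, and put $G_a=TU_a$ with $U_a$ as in \eqref{eqn:series}. Let
$\sC_m\subset\Perf([X/B])$ be the $p$-primary part, and let
$\sC_a\subset\Perf([X/G_a])$ be the thick subcategory generated by its image.
Then $\sC_0$ is the $p$-primary part of $\Perf([X/T])$, because the generators
of $\Perf([X/T])$ come from $[X/B]$. It therefore suffices to prove that
\begin{equation}\label{eqn:step}
\wt{K_i(\sC_a)}\xrightarrow{\cong}\wt{K_i(\sC_{a-1})}\qquad(1\le a\le m).
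\end{equation}

{\sl Step 1.} Put $\sC=\sC_a$. It is stable under tensoring with
$\Perf(BG_a)$, which is generated by characters. The group $G_a$ acts on
$G_a/G_{a-1}=\A^1$ by affine transformations, and so it acts on $\P^1$. Let
$\pi:[X\times\P^1/G_a]\to[X/G_a]$ be the projection and $\sigma$ the section
at infinity. The complement of $\sigma$ is $[X/G_{a-1}]$. Let $\sD$ be the
thick subcategory generated by all $\pi^*\sC\otimes\sO(l)$, and let
$\sN\subset\sD$ be the one generated by $\sigma_*\sC$. The usual
semi-orthogonal decomposition gives
\[
(\pi^*,\sigma_*):K(\sC)\oplus K(\sC)\simeq K(\sD).
\]
For $F,F'\in\sD$, the maps $F\to F'$ over $[X/G_{a-1}]$ are computed by
$\varinjlim_l\Hom(F,F'(l\sigma))$, and the cones of $F'\to F'(l\sigma)$ lie in
$\sN$. Hence $\sN\to\sD\to\sC_{a-1}$ is a localization sequence. So
\eqref{eqn:step} will follow if $\sigma_*:\wt{K_i(\sC)}\to\wt{K_i(\sN)}$ is
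bijective for all $i$. This map has the left inverse $\pi_*$.

{\sl Step 2.} Let $z$ be the coordinate at infinity and put
$\sO_r=\sO_{\P^1}/(p,z)^r$. This is an algebra in $\Perf([\P^1_\Z/G_a])$, a
category which acts on $\sN$. Let $\sN_r$ be the category of $\sO_r$-modules
in $\sN$. We claim that
\begin{equation}\label{eqn:colim}
K_i(\sN)=\varinjlim_rK_i(\sN_r).
\end{equation}
If $p^r$ kills $F\in\sC$, then $\sigma_*F$ is a retract of
$\pi^*F\otimes\sO_{\P^1}/(p^r,z)$, which comes from $\sN_r$. It remains to see
that $\varinjlim\sN_r\to\sN$ is fully faithful. For $M,M'\in\sN_r$ and
$s\ge r$, we have
\[
\Hom_{\sO_s}(M,M')=
\Hom_{\sO_r}\bigl((\sO_r\otimes_{\sO_s}\sO_r)\otimes_{\sO_r}M,\ M'\bigr),
\]
and the same holds with $\sO_{\P^1}$ in place of $\sO_s$. By the Artin-Rees
lemma, the cones of the maps
$\sO_r\otimes_{\sO_{\P^1}}\sO_r\to\sO_r\otimes_{\sO_s}\sO_r$ form an inverse
system in $s$ whose homology is pro-zero in each degree. As $M$ and $M'$ are
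bounded, only finitely many of these degrees contribute to a given Ext group.
This proves \eqref{eqn:colim}.

{\sl Step 3.} Let $y\in K_i(\sN)$ come from $\sN_r$, and put $d=p^{2r}$.
Consider the invariant divisors $\Gamma=d\Delta$ and
$\Gamma'=\P^1\times d\infty$ in $\P^1\times\P^1$, where $\Delta$ is the
diagonal. Both are flat over the first factor. They have the same restriction
to $\Spec\sO_r\times\P^1$, because
\[
(z_2-z_1)^d\equiv z_2^d\pmod{(p,z_1)^r}.
\]
Hence the functors $M\mapsto p_{2*}(p_1^*M\otimes\sO_\Gamma)$ and
$M\mapsto p_{2*}(p_1^*M\otimes\sO_{\Gamma'})$ agree on $\sN_r$. Let $\omega$
be the cotangent bundle of $\P^1$. The first functor has a filtration with
quotients $M\otimes\omega^b$, and the second has one with quotients
$\sigma_*\pi_*M\otimes\omega^b$, where $0\le b<d$. So both take values in
$\sN$, and additivity gives
\[
\theta y=\theta\,\sigma_*\pi_*y,\qquad
\theta=\sum_{b<d}[\omega]^b\in K_0^{G_a}(\P^1_\Z).
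\]
The ring $K_0^{G_a}(\P^1_\Z)$ is finite over $R$, and its reduction modulo the
augmentation ideal is the local ring $K_0(\P^1_\Z)$. Since $\theta$ has rank
$d\ne0$, it becomes a unit after tensoring with $\wh R$. Thus
$y=\sigma_*\pi_*y$ in $\wt{K_i(\sN)}$.
\end{proof}

In particular, the groups $\wt{K^B_i}$ have Mayer-Vietoris sequences for
invariant open covers, since this is true at the other three corners of $Q$.

\section{Adams Operations}
Let $G=B$ or $T$, and let $Q$ be a cube in $\sV_G$. Give $\P^1$ the trivial
action and put $\beta=1-[\sO(-1)]$. The Mayer-Vietoris sequence and the
projective bundle formula give Bass's exact sequence
\begin{equation}\label{eqn:Bass}
\wt{K^G_{i+1}(Q\times\A^1)}{}^{\oplus2}\to\wt{K^G_{i+1}(Q\times\G_m)}
\xrightarrow{\partial}\wt{K^G_i(Q)}\to0,
\end{equation}
where $\partial(y)\beta$ is the Mayer-Vietoris boundary of $y$.

Barwick, Glasman, Mathew and Nikolaus \cite{BGMN} proved that the $K$-theory
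space of a stable category is functorial for polynomial functors. The derived
functors $\Sym^2$ and $\wedge^2$ on perfect complexes are polynomial and
commute with pull-back. So $\psi=\Sym^2-\wedge^2$ defines a pointed self-map
of $\Omega^\infty K(\sX)$, natural in the stack $\sX$. On $K_0$ it is the
usual second Adams operation.

\begin{prop}\label{prop:Adams}
The $\bK_i(Q)$, $i\in\Z$, are $\psi$-triples, with $\psi$ induced by the above
map when $i\ge1$. The operator $\psi$ commutes with pull-backs and with the
boundary maps of cubes, and $\partial\psi=2\psi\partial$. If $Q$ lies over a
$G$-scheme with an equivariant line bundle $L$, then
$\psi([L]y)=[L]^2\psi(y)$.
\end{prop}
\begin{proof}
For $i\ge1$, the group $K^G_i(Q)$ is computed by the total fiber of a cube of
spaces. So $\psi$ acts on it additively and commutes with pull-backs and
boundary maps. The formula for $\psi([L]y)$ follows from the natural
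isomorphism $\Sym^2(L\otimes P)\cong L^2\otimes\Sym^2P$ and its analogue for
$\wedge^2$. As $R$ is spanned by line bundles, $\psi$ extends semilinearly to
$\wt{K^G_i(Q)}$.

To obtain $ch_j\psi=2^jch_j$ in these degrees, it is enough to show that the
two maps $\Omega^\infty K\to\Omega^\infty\Q(j)[2j]$ are homotopic as maps of
presheaves on affine schemes. The argument is the usual one
({\sl cf.} \cite{Riou}). Both presheaves are finitary, so we restrict to
schemes of finite type over $\Z$. The map $\Z\times BGL\to\Omega^\infty K$ is
a homology isomorphism on local rings, and $\Q(j)$ is a Zariski sheaf of
spectra. So we may restrict further to $\Z\times BGL$. On smooth $\Z$-schemes,
$\Q(*)$ is $\A^1$-invariant by Theorem~\ref{thm:mot}$(i)$ and satisfies the
projective bundle formula. The cohomology of $BGL_r$ is therefore a polynomial
ring in the Chern classes over that of $\Spec\Z$. Thus there is no
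$\varprojlim^1$ term, and the classes are detected on the $BT_r$. There the
identity follows from $ch(L^2)=e^{2c_1(L)}$.

For $i\ge1$ we have $\psi(y\beta)=2\psi(y)\beta$, whence
$\partial\psi=2\psi\partial$. For $i\le0$ we define $\psi$ by this formula,
using descending induction and \eqref{eqn:Bass}. The map $\partial$ is
surjective and commutes with pull-backs, with multiplication by $[L]$ and, up
to sign, with boundary maps. So the corresponding properties of $\psi$
descend to all degrees. Finally, $ch_j(\partial y)\,c_1(\sO(1))$ is the
Mayer-Vietoris boundary of $ch_{j+1}(y)$. Hence the identity
$ch_j\psi=2^jch_j$ descends as well.
\end{proof}

\begin{cor}\label{cor:square}
If a square in $\sV_B$ is good and three of its corners are good, then so is
the fourth.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:five} to the long exact sequences of the square and of
two parallel edges.
\end{proof}

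\section{Riemann-Roch For Torus Actions}
In this section, $X$ is an arbitrary affine scheme with an action of $T=T_n$.

\begin{lem}\label{lem:torus}
The $\psi$-module $\wt{K^T_i(X)}$ is weighted, and its weights are at least
$\min(0,i-1)$.
\end{lem}
\begin{proof}
The surjection $\partial$ lowers weights by one, so we may assume that
$i\ge1$. Let $u\in\pi_i\Omega^\infty K([X/T])$. We use Quillen's method of
describing operations through representation rings.

Exact sequences of equivariant bundles on $X$ split, and each such bundle is a
summand of $V\otimes\sO_X$ for a sum of characters $V$. By the group
completion theorem, the homology of the identity component of
$\Omega^\infty K([X/T])$ is the colimit of the homology of the groups
${\rm Aut}_T(V\otimes\sO_X)$. So the Hurewicz image of $u$ comes from a class
$y\in H_i(Z)$, where $Z$ is a finite connected complex with a map to some
$B{\rm Aut}_T(V\otimes\sO_X)$. Let $r$ be the rank of $V$.

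This map is a family of rank $r$ bundles on $[X/T]$ parametrized by $Z$. It
defines a ring homomorphism $\rho$ from $R'=R(T\times GL_r)$ to the degree
zero cohomology of $Z$ with coefficients in the ring spectrum $K([X/T])_\Q$.
Pairing with $y$ gives an $R$-linear map $\lambda:R'\to K^T_i(X)$. Let
$e\in R'$ be the standard representation of $GL_r$ minus $V$. By naturality,
$\rho(\psi^le)$ is represented by the composite of
$Z\to\Omega^\infty K([X/T])$ with $\psi^l$. As $y$ maps to the Hurewicz image
of $u$, we get
\begin{equation}\label{eqn:lambda}
\lambda(\psi^le)=\psi^lu\qquad(l\ge0).
\end{equation}

Let $\fa$ be the kernel of the restriction $R'\to R$ along the graph of
$T\to GL(V)$. It is $\psi$-stable. The classes in $\rho(\fa)$ vanish at the
base point of $Z$, so $\rho(\fa^s)=0$ for $s>\dim Z$. The ring $P=R'/\fa^s$
is finite over $R$, and $\wt P$ is its completion at the augmentation ideal.
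Thus $\wt P$ is a $\psi$-equivariant quotient of
$\wh{R'}=\Q[[x_1,\dots,x_n,c_1,\dots,c_r]]$, where the $c_a$ are the universal
Chern classes. By Nakayama's lemma, the images of monomials generate $\wt P$
over $\wh S$. So $\wt P$ is weighted, with non-negative weights.

By Lemma~\ref{lem:weighted}, the same is true of the submodule generated by
the $\psi^le$. On this submodule $\lambda$ commutes with $\psi$, by
\eqref{eqn:lambda}. Hence $u$ lies in a weighted submodule with non-negative
weights, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:torus}
Every affine $T$-scheme $X$ is good.
\end{thm}
\begin{proof}
We use induction on $n$. The case $n=0$ is Theorem~\ref{thm:mot}$(i)$. Put
$E^j_i(X)=\wt{K^T_i(X)}{}^{(j)}$. By Lemmas~\ref{lem:weighted}
and~\ref{lem:torus}, we must show that
\begin{equation}\label{eqn:E}
ch_j:E^j_i(X)\to H^j_T(X,i)
\end{equation}
is bijective for all $i,j\in\Z$.

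Let $T$ act on $\P^1$ through its last coordinate, and let $\A_0$ and
$\A_\infty$ be the affine lines containing $0$ and $\infty$. Their
intersection is $T_n/T_{n-1}$. So $X'=X\times(\A_0\cap\A_\infty)$ is good, by
induction and Lemma~\ref{lem:change}.

Let $L$ be the line bundle of the invariant divisor $0$. Put $h=c_1(L)$, and
let $x\in S$ be the restriction of $h$ to $0$, so that $h^2=xh$. The element
\[
\gamma=\frac{x}{1-e^{-x}}\,(1-[L]^{-1})\in\wt{K^T_0(\P^1)}
\]
satisfies $ch(\gamma)=h$ and $\psi(\gamma)=2\gamma$. By the projective bundle
formula, the kernel of restriction from $X\times\P^1$ to $X\times\infty$ is
$\wt{K^T_i(X)}\gamma$ in $K$-theory and $H^*_T(X,i)h$ in motivic cohomology.

Take the Mayer-Vietoris sequence of $X\times\P^1$, and pass to the kernel of
restriction to $X\times\infty$. All terms of the resulting exact sequence are
weighted. In weight $j$ it reads
\[
\cdots\to E^{j-1}_i(X)\to E^j_i(X\times\A_0)\oplus F^j_i\to E^j_i(X')\to
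E^{j-1}_{i-1}(X)\to\cdots,
\]
where $F^j_i$ is the kernel of $E^j_i(X\times\A_\infty)\to E^j_i(X)$. The
Chern character maps this to the analogous exact sequence of motivic
cohomology groups. Moreover, the zero section makes \eqref{eqn:E} a retract of
the map on the middle terms.

If $j<0$, then $E^j_*(X')=0$, so $E^{j-1}_i(X)$ surjects onto $E^j_i(X)$. For
fixed $i$ the weights are bounded below. Hence $E^j_i(X)=0$ for all $j<0$, and
\eqref{eqn:E} is bijective in this range. Suppose now that \eqref{eqn:E} is
bijective in weight $j-1$ for all $i$. By the five lemma, the map on the
middle terms is bijective in weight $j$, and so is its retract \eqref{eqn:E}.
\end{proof}

\section{Riemann-Roch For Cyclic Homology}
In this section and the next, all schemes and groups are over $\Q$. Let
$X\in\sV_B$ and $\sX=[X/B]$. We write $HH(\sX)$ and $HC(\sX)$ for the
Hochschild and cyclic homology of the category $\Perf(\sX)$. Restriction to
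affine schemes over $\sX$ and \eqref{eqn:Hodge} give triples
\begin{align*}
\bHH_i(X)&=\Bigl(\wt{HH_i(\sX)},\ \bigoplus_jH^{j-i}(\sX,L\Omega^j),\ c\Bigr),\\
\bHC_i(X)&=\Bigl(\wt{HC_i(\sX)},\ \bigoplus_jH^{2j-i}(\sX,L\Omega^{\le j}),\
c\Bigr).
\end{align*}
Here $R$ and $S$ act through the trace map of Theorem~\ref{thm:mot}$(v)$. The
same definitions apply to cubes.

Let $\sL\sX={\rm Map}(S^1,\sX)$ be the derived loop stack. There is a natural
$S^1$-equivariant equivalence $HH(\sX)\simeq R\Gamma(\sL\sX,\sO)$
(\cite{BFN}; see also \cite{Chen}, \cite{EKS}). For a classifying stack we
have $\sL BG=[G/G]$, and the trace of a representation is its character.

The double cover of $S^1$ induces a natural ring endomorphism $\psi$ of
$HH(\sX)$, and an endomorphism of the homotopy orbits $HC(\sX)$. It sends a
character $\chi(g)$ to $\chi(g^2)$. On affine schemes it is the Adams
operation whose eigenspace decomposition is \eqref{eqn:Hodge}
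\cite[Chapter~4]{Loday}. Thus $\bHH_i$ and $\bHC_i$ are $\psi$-triples.
Connes' sequence is an exact sequence of $\psi$-triples
\begin{equation}\label{eqn:Connes}
\bHC_{i-1}\langle1\rangle\to\bHH_i\to\bHC_i\to\bHC_{i-2}\langle1\rangle\to
\bHH_{i-1},
\end{equation}
where $\langle1\rangle$ raises the grading by one and doubles $\psi$.

The next proof uses the description of Hodge cohomology by formal loops, due
to Ben-Zvi and Nadler \cite{BN}.

\begin{lem}\label{lem:linear}
If $V$ is a finite dimensional representation of $B$, then $\bHH_i(V)$ is
good.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:change}, we may work with $G=GL_n$ and $X=G\times^BV$. Then
$R=\sO(G)^G$. Scalar multiplication on $V$ decomposes $\bHH_i(V)$ into a
direct sum of triples $(M_w,N_w,c_w)$, $w\ge0$. On the Hodge side, this uses
that $L\Omega^j(G^\bullet\times X)$ has no negative cohomology, so that
totalization commutes with the sum. We fix $w$.

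The stack $\sL[V/B]$ is the derived zero locus of $bv-v$ in $[B\times V/B]$.
The degree $w$ part of its structure sheaf is a finite complex of vector
bundles on $[B/B]$. The map $[B/B]\to[G/G]$ is projective, so the direct image
$\sH$ of this complex is perfect on $[G/G]$. Let $P$ be its $i$th homology, a
finitely generated equivariant $\sO(G)$-module. Then $P^G$ is finite over $R$
and $M_w=\wt{P^G}$.

The functor $\sL$ preserves fiber products. So $\sL(G^\bullet\times X)$ is the
pull-back to $\sL[V/B]$ of the \v Cech nerve of the unit $\Spec\Q\to[G/G]$.
By \eqref{eqn:Hodge} and base change, $\ov{N_w}$ is the $i$th homology of the
\v Cech complex of $\sH$ along this map. After base change to $G$, the map
generates the same sieve as the closed immersion of the identity element. Let
$\fm$ be the ideal of this point. The derived \v Cech complex of a closed
immersion of Noetherian affine schemes computes the completion
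\cite[Theorem~4.4]{Carlsson}. Smooth descent and the Artin-Rees lemma now give
\[
\ov{N_w}=\varinjlim_l(P/\fm^lP)^G=\varinjlim_lP^G/(\fm^lP)^G.
\]

We have $I_G^lP^G\subset(\fm^lP)^G$. On the other hand, Hilbert's theorem
shows that $\bigoplus_l(\fm^lP)^G$ is a finite module over the finitely
generated algebra $\bigoplus_l(\fm^l)^G$, and $(\fm^l)^G\subset I_G$ for
$l\ge1$. So the $(\fm^lP)^G$ define the $I_G$-adic topology on $P^G$. Hence
$c_w:M_w\to\ov{N_w}$ is bijective. In particular, $\ov{N_w}$ is a Noetherian
$\wh S$-module. This forces $N_w$ to be finitely generated, and so
$\ov{N_w}=\wt{N_w}$.
\end{proof}

\begin{thm}\label{thm:HC}
The triples $\bHH_i(Q)$ and $\bHC_i(Q)$ are good for every cube $Q$ of
$\Q$-schemes in $\sV_B$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:five}, it suffices to treat a single scheme $X$. We begin
with $\bHH_i$. The proof of Lemma~\ref{lem:pb} applies to it unchanged, since
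Hochschild homology and Hodge cohomology satisfy the projective bundle
formula. By Proposition~\ref{prop:affine}, we may therefore assume that
$X=\Spec A$. Then
\[
HH([X/B])=R\Gamma\bigl(B,(\sO(B)\otimes A)\otimes_{A\otimes A}A\bigr).
\]
This commutes with filtered colimits and simplicial resolutions of $A$. So
does each $L\Omega^j([X/B])$, by \eqref{eqn:cot}. Lemma~\ref{lem:linear} now
gives the result when $A$ is the symmetric algebra of any rational $B$-module.

In general, iterating the symmetric algebra functor gives a simplicial
resolution $A_\bullet\to A$ by such algebras. Apply $HH$ and the $L\Omega^j$,
and filter the realizations by skeleta. The maps $c$, the operator $\psi$ and
the module structures are natural on the level of complexes, so we obtain long
exact sequences of $\psi$-triples. The $l$th quotient of the filtration is a
shifted retract of the value on $A_l$. By Lemma~\ref{lem:five} every skeleton
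gives good triples, and so does their colimit.

We turn to $\bHC_i(X)$. The stack $\sL\sX$ is affine over $\sX$, which has
finite cohomological dimension. So $HH_i(\sX)$ and $HC_i(\sX)$ vanish for
$i\ll0$. Since $\bHH_i(X)$ is good, it is the zero triple for $i\ll0$.
Induction on the degree $j$ in \eqref{eqn:Connes} shows the same for
$\bHC_i(X)$. We conclude by ascending induction on $i$, using
\eqref{eqn:Connes} and Lemma~\ref{lem:five}.
\end{proof}

\section{Descent For Blow-Ups}
A localizing invariant $E$ is {\sl truncating} if
$E(\Lambda)\simeq E(\pi_0\Lambda)$ for every connective ring spectrum
$\Lambda$. By theorems of Goodwillie, rational periodic cyclic homology and
the fiber of the rational trace $K_\Q\to HC^-$ are truncating
({\sl cf.} \cite[\S3]{LT}). We fix a truncating invariant $E$.

Elmanto and Sosnilo \cite{ES} proved that $E$ inverts nilpotent extensions of
categories with bounded weight structures. We need the following case: a map
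of connective $\Z^n$-graded algebras which is bijective on $\pi_0$ induces an
equivalence on $E$ of the categories of perfect graded modules.

Unipotent stabilizers give rise to higher Ext groups between vector bundles,
so this result does not apply directly to our stacks. The idea of resolving
such categories by connective rings is due to Levy and Sosnilo \cite{LS}, who
prove nil-invariance for a large class of stacks in this way. We need a
version for sheaves of associative algebras, and we prove it by an explicit
resolution. For such an algebra $\sA$ in the derived category of $\sX$, let
$\Perf(\sX,\sA)$ be the category of compact $\sA$-modules, and let
$E(\sX,\sA)$ be the value of $E$ on it.

\begin{prop}\label{prop:trunc}
Let $\sX=[X/B]$ for a $\Q$-scheme $X\in\sV_B$, and let $\sA$ be a connective
associative algebra on $\sX$. Then $E(\sX,\sA)\simeq E(\sX,\pi_0\sA)$.
\end{prop}
\begin{proof}
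The spectrum $E(\sX,\sA)$ is a natural retract of its analogue on any
projective bundle over $\sX$. By Proposition~\ref{prop:affine}, we may assume
that $X$ is affine. Pushing $\sA$ forward, we may then assume that
$X=\Spec\Q$. Choose root vectors $e_1,\dots,e_m$ such that $e_1,\dots,e_a$
span $\fu_a$. All algebras and modules below are graded by the characters of
$T$, and all subcategories are closed under shifts of the grading.

Let $\Lambda$ be a connective algebra with a map from the enveloping algebra
$U(\fu)$. For a graded Lie subalgebra $\fh\subset\fu$, put
$\Lambda/\fh=\Lambda\otimes_{U(\fh)}\Q$. This is a perfect module, and the
complex of maps from it to $M$ is $C^*(\fh,M)$. Let $\sN_a(\Lambda)$ be the
thick subcategory generated by $\Lambda/\fu_a$. Call a module
{\sl $b$-torsion} if each of $e_1,\dots,e_b$ is locally nilpotent on its
homology. Call $\Lambda$ {\sl $a$-admissible} if $\Lambda/\fu_b$ is
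$b$-torsion for all $b\le a$.

Consider the crossed product $\Lambda=\sA\rtimes U(\fu)$, whose modules are
the $\sA$-modules in complexes of graded $\fu$-modules. Here
$\Lambda/\fu_b=\sA\otimes U(\fu/\fu_b)$, so $\Lambda$ is $m$-admissible. Since
$R\Gamma(B,-)=C^*(\fu,-)^T$, we have $\Perf(\sX,\sA)=\sN_m(\Lambda)$. It is
therefore enough to prove the following claim: a map of $a$-admissible
algebras which is bijective on $\pi_0$ induces an equivalence on
$E(\sN_a(-))$. For $a=0$, this is the result of \cite{ES} quoted above. Let
$a>0$ and let $\Lambda$ be $a$-admissible.

For $b<a$, put $\fh_b=\fu_b+\Q e_a$. For $b\ge1$, the subalgebra $\fh_{b-1}$
is an ideal of $\fh_b$, and $C^*(\fh_b,M)$ is the fiber of $e_b$ acting on
$C^*(\fh_{b-1},M)$. If $M$ is $b$-torsion, then $e_b$ is locally nilpotent on
the homology of the latter complex. Induction on $b$ gives two implications.

$(1)$ If $e_a$ is invertible on $M$, then $C^*(\fh_b,M)=0$.

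$(2)$ If $M$ is $b$-torsion and $C^*(\fh_b,M)=0$, then $e_a$ is invertible on
$M$.

Let $\Lambda\to\Lambda'$ be the derived localization at $e_a$. Its modules are
the $\Lambda$-modules on which $e_a$ is invertible. It is obtained from
$\Lambda$ by repeatedly coning off maps from the modules
$(\Lambda/\fh_0)[l]$. Only $l\ge-1$ is needed when the target is connective,
so $\Lambda'$ is connective. Looking at discrete modules, we see that
$\pi_0\Lambda'$ is the ordinary universal localization
$(\pi_0\Lambda)[e_a^{-1}]$.

Let $b<a$, and let $M$ lie in the localizing subcategory generated by
$\Lambda/\fu_b$. Form the triangle $M''\to M\to M'$, in which $M''$ lies in
the localizing subcategory generated by $\Lambda/\fh_b$ and
$C^*(\fh_b,M')=0$. The module $\Lambda/\fh_b$ is the cone of right
multiplication by $e_a$ on $\Lambda/\fu_b$. So $M$, $M''$ and $M'$ are all
$b$-torsion. By $(2)$, $M'$ is a $\Lambda'$-module. By $(1)$, there are no
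non-zero maps from $M''$ to a $\Lambda'$-module. Thus
$M'=\Lambda'\otimes_\Lambda M$.

Taking $M=\Lambda/\fu_b$, we find that $\Lambda'$ is $(a-1)$-admissible.
Taking $b=a-1$, so that $\fh_b=\fu_a$, we find that
\[
\sN_a(\Lambda)\to\sN_{a-1}(\Lambda)\to\sN_{a-1}(\Lambda')
\]
is a localization sequence. It is natural in $\Lambda$, and the claim follows
by induction on $a$.
\end{proof}

From here we follow the arguments used for schemes by Land-Tamme \cite{LT},
Kerz-Strunk-Tamme \cite{KST} and Khan \cite{Khan}.

\begin{thm}\label{thm:blowup}
Let $X\in\sV_B$ be of finite type over $\Q$, and let $Z\subset X$ be an
invariant closed subscheme. Let $X'$ be the blow-up of $X$ along $Z$, with
exceptional divisor $Z'$. Then $Y\mapsto E(\Perf[Y/B])$ takes the square
formed by $Z',X',Z,X$ to a cartesian square.
\end{thm}
\begin{proof}
We first prove excision. Let $\sA=\sA'\times_{\sB'}\sB$ be a pull-back of
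connective algebras on $\sX=[X/B]$ with
$\pi_0(\sA'\otimes_\sA\sB)\cong\pi_0\sB'$. As in \cite[\S1]{LT}, let $\sP$ be
the category of triples $(M,N,f)$, where $M$ and $N$ are compact modules over
$\sA'$ and $\sB$, and $f$ is a map between their extensions to $\sB'$. Then
$E(\sP)=E(\sX,\sA')\oplus E(\sX,\sB)$, and $\Perf(\sX,\sA)$ is a full
subcategory of $\sP$. The quotient is generated over $\Perf(\sX)$ by
$(0,\sB,0)$. So it equals $\Perf(\sX,\sC)$ up to idempotent completion, where
$\sC$ is the internal endomorphism algebra of this object. Taking the cone of
$f$ defines a map $\sC\to\sB'$.

This construction commutes with base change to affine schemes over $\sX$.
There, the main theorem of \cite{LT} identifies the map of complexes
$\sC\to\sB'$ with $\sA'\otimes_\sA\sB\to\sB'$. Hence $\sC$ is connective and
$\pi_0\sC=\pi_0\sB'$. By Proposition~\ref{prop:trunc}, $E(\sX,-)$ takes the
given square of algebras to a cartesian square.

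An extension of $\sO/{\mathcal I}$ by a square-zero ideal ${\mathcal I}$ is a
pull-back of this kind, with $\sA'=\sB=\sO/{\mathcal I}$ and
$\sB'=\sO/{\mathcal I}\oplus{\mathcal I}[1]$. So is the Milnor square of two
ideals with zero intersection. Thus $E$ is invariant under equivariant
nilpotent thickenings, and satisfies Mayer-Vietoris for invariant closed
covers.

Now write $Z$ as the zero scheme of an invariant section of an equivariant
vector bundle $W$. Let $Z^{\rm der}$ be the derived zero locus, $X^{\rm der}$
the derived blow-up of $X$ along it, and $D^{\rm der}$ the exceptional
divisor. By \cite{Khan}, every localizing invariant takes the resulting square
of derived quotient stacks to a cartesian square. The derived scheme
$Z^{\rm der}$ is closed in $X$, while $X^{\rm der}$ and $D^{\rm der}$ are
closed in $\P(W)$. By Proposition~\ref{prop:trunc}, we may replace them by
their underlying classical schemes $Z$, $X''$ and $D=\P(W|_Z)$. Finally, $X''$
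is covered by the closed subschemes $X'$ and $D$, which meet in $Z'$. The
theorem follows from the previous paragraph.
\end{proof}

\section{Proofs Of The Main Results And Consequences}
We first settle characteristic zero, by comparing $K$-theory with cyclic
homology along blow-ups in the manner of \cite{CHSW}.

\begin{prop}\label{prop:zero}
Every affine $\Q$-scheme with a $B$-action is good.
\end{prop}
\begin{proof}
We first show that every $X\in\sV_B$ of finite type over $\Q$ is good. If $X$
is smooth, Proposition~\ref{prop:affine} lets us assume that it is smooth and
affine. Then $K^B_*(X)=K^T_*(X)$ by Thomason's homotopy invariance
\cite{Thomason}, and $H^*_B(X,i)=H^*_T(X,i)$ by Lemma~\ref{lem:D}. So $X$ is
good by Theorem~\ref{thm:torus}.

Next let $Q$ be a blow-up square as in Theorem~\ref{thm:blowup}. Apply that
theorem to $HP$ and to the fiber of the trace. We obtain equivalences of total
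fibers
\[
K(Q)_\Q\xrightarrow{\simeq}HC^-(Q)\xleftarrow{\simeq}HC(Q)[1].
\]
Theorem~\ref{thm:mot}$(v)$, applied to the squares of schemes
$B^\bullet\times Q$, gives equivalences
\[
\Q(j)(Q)\xrightarrow{\simeq}\wh{L\Omega}{}^{\ge j}(Q)\xleftarrow{\simeq}
L\Omega^{\le j-1}(Q)[-1],
\]
which are compatible with the previous ones. So
$\bK_i(Q)\cong\bHC_{i-1}(Q)\langle1\rangle$ as triples, and $Q$ is good by
Theorem~\ref{thm:HC}. By Corollary~\ref{cor:square}, $X$ is good whenever
$X'$, $Z$ and $Z'$ are.

We now use induction on $\dim X$. Taking $Z=X_{\rm red}$, for which $X'$ is
empty, we may assume that $X$ is reduced. Functorial resolution of
singularities \cite{Temkin} makes $X$ smooth by finitely many blow-ups in
invariant nowhere dense centers. The centers and the exceptional divisors have
smaller dimension, so $X$ is good.

Finally, any $\Q$-algebra $A$ with $B$-action is the filtered union of its
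finitely generated invariant subalgebras. The groups $K^B_i(\Spec A)$ and
$K^T_i(\Spec A)$ commute with this colimit, because the categories of perfect
complexes are generated by characters. By Theorem~\ref{thm:torus}, so does
$H^*_T(\Spec A,i)$. By Lemma~\ref{lem:D}, so does $H^*_B(\Spec A,i)$. Hence
$\bK_i(\Spec A)$ is a filtered colimit of good triples.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Z}:}
We show that every $X\in\sV_{GL_n}$ is good. By
Proposition~\ref{prop:affine}, it suffices to consider instead an affine
scheme $X$ with a $B$-action. The square of Proposition~\ref{prop:arith} is
good, since its triples are zero. Its corners $[X/T]$ and $[X_\Q/T]$ are good
by Theorem~\ref{thm:torus}, and $[X_\Q/B]$ is good by
Proposition~\ref{prop:zero}. So $X$ is good by Corollary~\ref{cor:square}.

This gives the upper isomorphism of the diagram. Reducing it modulo the powers
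of the maximal ideal of $\wh R=\wh S$, we get isomorphisms
\[
K^G_i(X)/I_G^lK^G_i(X)\cong H^*_G(X,i)/J_G^lH^*_G(X,i).
\]
Their limit is the lower isomorphism. The vertical maps are injective because,
for $N=H^*_G(X,i)$, the composite $\wt N\to\wh N\to\ov N$ is injective by
\eqref{eqn:weak}. Compatibility with pull-backs and products is inherited from
$ch$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
We change groups as in \cite[\S11]{Krishna}. Embed $G$ in $GL_n$ over $k$, and
put $R=R(GL_n)$, $S=S(GL_n)$ and $I=I_{GL_n}$. Theorem~\ref{thm:Z}, applied to
$GL_n\times^GX$, gives
\begin{equation}\label{eqn:final}
K^G_i(X)\otimes_R\wh R\xrightarrow{\cong}H^*_G(X,i)\otimes_S\wh S.
\end{equation}

After a finite extension of $k$, the identity component of $G$ has a split
Borel subgroup, with maximal torus $T'$. The restriction $S(G)\to S(T')$ is
injective, because it is a composite of pull-backs along finite flat covers, a
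smooth projective map and an affine space bundle. Since $S(T')$ is finite over
$S$, so is $S(G)$. Hence $S(G)\otimes_S\wh S=\wh{S(G)}$.

Now take $X=\Spec k$ and $i=0$ in \eqref{eqn:final}. We find that
$R(G)\otimes_R\wh R\cong\wh{S(G)}$ is a local ring which is finite over
$\wh R$. It is therefore the limit of the Artinian local rings
$R(G)/I^lR(G)$. So the $I$-adic and $I_G$-adic topologies on $R(G)$ agree, and
$R(G)\otimes_R\wh R=\wh{R(G)}$. Thus \eqref{eqn:final} is the upper
isomorphism of the theorem. The other assertions follow as in the previous
proof. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:main}:}
By the theorems and \eqref{eqn:weak}, the kernel of $ch$ is the kernel of
$K^G_i(X)\to K^G_i(X)\otimes_{R(G)}\wh{R(G)}$. The local ring
$\wh{R(G)}=R(G)\otimes_R\wh R$ is flat over $R(G)$, hence faithfully flat over
the localization at $I_G$. This proves $(i)$. If $G$ is unipotent, then
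$R(G)=S(G)=\Q$, which gives $(ii)$.

For $(iii)$, put $N=H^*_G(X,i)$. The completion $\wh N$ is the set of
$(y_j)\in\ov N$ such that, for each $l$, almost all $y_j$ lie in $J_G^lN$.
This is all of $\ov N$ exactly when each $N/J_G^lN$ vanishes in large degrees.
That in turn holds exactly when $N$ is generated in bounded degrees.
\hfill$\square$

\medskip
We finish by checking that the direct sum in Theorem~\ref{thm:main} cannot be
replaced by the product. The stack is the one considered in \cite{EKS}.

\begin{exm}\label{exm:Ga}
Let $G=\G_a$ act trivially on $X=\Spec\Q[\epsilon]/(\epsilon^2)$. By
Corollary~\ref{cor:main}$(ii)$, we have $K^G_0(X)=\bigoplus_jH^j_G(X,0)$, and
$\psi$ acts on the $j$th summand by $2^j$. An equivariant bundle on $X$ is a
free module with a nilpotent endomorphism $\nu$, and its character is
$a\mapsto{\rm tr}(e^{a\nu})$. So for $j\ge1$ the additive function
$\tau_j={\rm tr}(\nu^j)$ satisfies $\tau_j\psi=2^j\tau_j$, and it vanishes on
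all summands except the $j$th. Take the module $\Q[z]/(z^{2j})$, with
$\epsilon=z^j$ and $\nu=z$. Then $\tau_j=j\epsilon\ne0$. Hence
$H^j_G(X,0)\ne0$ for every $j\ge1$, and $\wh{K^G_0(X)}=K^G_0(X)$ is a proper
subgroup of $\prod_jH^j_G(X,0)$.
\end{exm}

\end{document}
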